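\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[Non-uniqueness from a single measurement]{Non-uniqueness in the determination of a coefficient of a diffusion equation with zero initial data from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

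\begin{document}

\begin{abstract}
One boundary measurement on a medium at rest is known to determine the coefficients of a diffusion equation when the input is specially designed. We prove that this fails for general inputs, even positive ones, and even if only one scalar coefficient is unknown. In every dimension $d\geq3$, for the heat equation and for every fractional order $\alpha\in(0,2)$, we construct two different smooth potentials, or two different densities, and an input for which the two fluxes coincide on the whole boundary at all times. The coefficients are constant near the boundary. In a ball, the input can be taken positive and arbitrarily close to a spatially constant one on any given time interval. The same construction gives two different sound speeds carrying finite energy waves that coincide outside a ball at all times.
\end{abstract}

\maketitle

\section{Introduction}

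\subsection{Statement of the problem}

Fix a smooth bounded domain $\Omega\subset\R^d$, an order $\alpha\in(0,2)$, a density $\rho>0$ and a potential $q\geq0$, both in $\mathcal C^\infty(\overline\Omega)$. By an \emph{input} we mean a real function $\Phi\in\mathcal C^\infty(\R\times\pd\Omega)$ vanishing for $t\leq0$. An input generates a unique solution of
\begin{equation}\label{eq1}
\begin{cases}
\rho(x)\pd_t^\alpha u-\Delta u+q(x)u=0&\text{in }\R_+\times\Omega,\\
u=\Phi&\text{on }\R_+\times\pd\Omega,\\
u=0&\text{for }t\leq0.
\end{cases}
\end{equation}
Here $\pd_t^\alpha$ is the Caputo derivative. On smooth functions vanishing for $t\leq0$ it is given by
\[
\pd_t^\alpha u(t)=\frac1{\Gamma(2-\alpha)}\int_0^t(t-s)^{1-\alpha}u''(s)\,ds,
\]
and it corresponds to multiplication by $p^\alpha$ under the Laplace transform. For $\alpha=1$, \eqref{eq1} is the heat equation. We study the following question.

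\smallskip
\noindent\textbf{Problem.} \emph{Assume that one of the coefficients $\rho$, $q$ is known. Does the flux $\pd_\nu u|_{\R_+\times\pd\Omega}$ produced by an arbitrary non-zero input, or at least by an arbitrary positive input, determine the other one?}

\subsection{Motivations}

The Problem describes the most elementary diffusion experiment. A body at rest is heated, or exposed to a contaminant, through its surface, and the flux is recorded. The data and the unknown both depend on $d$ variables. The known general uniqueness theorems require an input built from infinitely many successive pulses, and one would like to know whether such a design is really needed.

Easy obstructions appear when more is unknown. For instance, a velocity field tangent to concentric spheres has no effect on radial solutions. Nothing of this kind is available for a potential, because a positive solution of \eqref{eq1} determines $q$ pointwise. A counterexample must consist of two different solutions whose difference cancels exactly at the boundary, at all times.

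The same issue arises in thermoacoustic and photoacoustic tomography with an unknown sound speed. There the single wave is not chosen by the observer, and one asks whether any non-zero wave, observed outside the medium, determines the speed.

\subsection{Known results}

When all inputs are available, uniqueness is classical, see for instance \cite{CK}. Avdonin and Seidman \cite{AS} and Cheng and Yamamoto \cite{CY} encoded infinitely many experiments in one input. Kian, Li, Liu and Yamamoto \cite{KLLY} extended this to all orders $\alpha\in(0,2)$, to partial data and to two unknown coefficients. Kian \cite{Ki}, whose work is our starting point, showed that an input of this type also determines an obstacle, the order and internal sources. The inputs of \cite{KLLY,Ki} have the form $\sum_k\psi_k(t)\eta_k(x)$, where the $\psi_k$ are switched on one after the other and the $\eta_k$ form a complete system.

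For an input which is not designed, the maximum principle distinguishes ordered coefficients \cite{Is}. The method of Bukhgeim and Klibanov \cite{BK,Kl} requires a known non-vanishing state at one instant; see \cite{IY} for the case where this instant is the initial one. It does not apply to \eqref{eq1}. Uniqueness from one undesigned measurement with vanishing initial state is a long-standing question, for parabolic as well as hyperbolic equations. We refer to \cite{Is,Kl,KLNR} for discussions, and to \cite{RS} for uniqueness from two plane waves. We know of no earlier counterexample to the Problem.

For the photoacoustic problem with unknown speed, uniqueness has been proved under structural, monotonicity or constitutive assumptions \cite{FH,LU,KU,Mo}, and the linearization is unstable \cite{SU}. Finch and Hickmann \cite{FH} related it to interior transmission eigenvalues. Discreteness theorems for these eigenvalues, such as \cite{Sy}, assume that the contrast has a sign near the boundary; see the survey \cite{CV}. The contrasts constructed below oscillate infinitely often.

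\section{Statement of the main results}

Throughout, $d\geq3$, $B$ is the open unit ball of $\R^d$ and $S=\pd B$. We denote by $R$ the reflection
\[
(Ru)(x_1,x_2,x_3,\ldots,x_d)=u(x_2,x_1,x_3,\ldots,x_d).
\]
Our two media are mirror images of each other. Given a small function $m$, we consider the two cases
\begin{align*}
&\text{(i)}\quad \rho_1=\rho_2=1,\quad q_1=1+m,\quad q_2=1+Rm,\\
&\text{(ii)}\quad q_1=q_2=0,\quad \rho_1=1+m,\quad \rho_2=1+Rm,
\end{align*}
and we write $u^j$ for the solution of \eqref{eq1} with $(\rho,q)=(\rho_j,q_j)$. Our first result answers the Problem in the negative.

\begin{thm}\label{t1}
Let $\alpha\in(0,2)$, $r_0>1$ and $\Omega=\{|x|<r_0\}$. Let $T>0$, $N\in\N$ and $\delta\in(0,1)$. There exists a real function $m\in\mathcal C^\infty(\R^d)$ with
\[
\operatorname{supp}m\subset\overline B,\qquad \norm m_{\mathcal C^N}<\delta,\qquad m\neq Rm,
\]
and there exist non-zero real spherical harmonics $\eta_n$ of degree $n=0,1,2,\ldots$, with $\eta_0=1$, such that the following holds in each of the cases \emph{(i)} and \emph{(ii)}. There are real kernels $\Theta_n\in L^1_{loc}([0,\infty);\mathcal C^\infty(\pd\Omega))$, $n\geq0$, satisfying
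\begin{equation}\label{t1a}
\int_0^T\norm{\Theta_n(t,\cdot)}_{\mathcal C^N(\pd\Omega)}\,dt<\delta\quad\text{for }n\leq N,
\end{equation}
such that, for every $n\geq0$ and every real $\psi\in\mathcal C^\infty(\R)$ vanishing for $t\leq0$, the input
\begin{equation}\label{t1b}
\Phi_n(t,x)=\psi(t)\eta_n(x/r_0)+\int_0^t\Theta_n(t-s,x)\psi(s)\,ds
\end{equation}
gives $u^1=u^2$ in $\R_+\times(\overline\Omega\setminus B)$. In particular,
\begin{equation}\label{t1c}
\pd_\nu u^1=\pd_\nu u^2\quad\text{on }\R_+\times\pd\Omega.
\end{equation}
\end{thm}

If $\psi$ is non-decreasing and positive for $t>0$, then \eqref{t1a} gives
\begin{equation}\label{pos}
0<(1-\delta)\psi(t)\leq\Phi_0(t,x)\leq(1+\delta)\psi(t),\qquad(t,x)\in(0,T]\times\pd\Omega.
\end{equation}
Thus uniqueness fails for a positive and almost uniform heating of an almost homogeneous ball. The same pair of media also defeats the whole sequence $(\Phi_n)$, whose leading spatial patterns $\eta_n$ are mutually orthogonal. On the other hand, this pair satisfies the assumptions of \cite{KLLY,Ki}, so the inputs used there distinguish it. Those theorems therefore cannot be extended to all positive inputs.

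The shape of the domain plays no role in the failure of uniqueness.

\begin{cor}\label{c1}
Let $\alpha\in(0,2)$, $T>0$, let $\Omega$ be any smooth bounded domain and let $D$ be a ball with $\overline D\subset\Omega$. There exist two different smooth positive potentials (with $\rho=1$), equal to the same constant outside $D$, and an input $\Phi$ with $\Phi(t,\cdot)\not\equiv0$ for every $t\in(0,T]$, such that \eqref{t1c} holds. On $(0,T]\times\pd\Omega$ we have $\Phi\geq0$ if $\alpha<1$ and $\Phi>0$ if $\alpha=1$. The same statement holds for two densities (with $q=0$).
\end{cor}

Our second main result concerns the wave equation of photoacoustic tomography.

\begin{thm}\label{t2}
Let $u_0\in\mathcal C_0^\infty(\R^d)$ be real and radial, $N\in\N$ and $\delta\in(0,1)$. There exist smooth speeds $c_1\neq c_2$, equal to $1$ outside $B$, and real functions $u_0^1,u_0^2\in\bigcap_sH^s(\R^d)$, with
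\[
\norm{c_j-1}_{\mathcal C^N}+\norm{u_0^j-u_0}_{H^N(\R^d)}<\delta,\qquad j=1,2,
\]
such that the solutions of
\[
\pd_t^2u^j-c_j^2\Delta u^j=0\ \text{ in }\R\times\R^d,\qquad u^j|_{t=0}=u_0^j,\qquad\pd_tu^j|_{t=0}=0
\]
coincide in $\R\times(\R^d\setminus B)$.
\end{thm}

Let us state what these results do not cover. The initial pressures in Theorem \ref{t2} have small tails, so the theorem does not decide the photoacoustic problem with compactly supported sources. Theorem \ref{t1} does not decide the Problem for an input exactly of the form $\psi(t)\eta(x)$. Finally, our method needs $d\geq3$.

We now describe the proof. Call a function \emph{even} if $Ru=u$ and \emph{odd} if $Ru=-u$. After a Laplace transform, we need a solution in the first medium which is even outside $B$, since its mirror image is then a solution in the second medium with the same exterior values. This is a linear equation with an even unknown and odd values. Each space of spherical harmonics contains more even than odd functions, so one may hope for a kernel. The difficulty is that the operator in question is infinitely smoothing, and a count of dimensions proves nothing by itself.

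We therefore choose $m$ with radial oscillations accumulating on $S$, so fast that the term linear in $m$ is negligible compared to the quadratic one. We then tune the amplitudes so that the quadratic term is, on each space of spherical harmonics, a non-zero multiple of
\begin{equation}\label{X}
X=Z_1^2-Z_2^2,\qquad Z_1=x_2\pd_3-x_3\pd_2,\quad Z_2=x_3\pd_1-x_1\pd_3,
\end{equation}
up to a small relative error. The operator $X$ maps even functions onto odd functions and annihilates the constants. By surjectivity, its kernel survives the errors.

Some of these ideas have antecedents. Oscillatory potentials underlie Mandache's instability examples \cite{Ma}. That their leading effect is quadratic is known from \cite{DVW,Dr}. Kernels forced by an imbalance between two sectors are familiar from bipartite lattice models \cite{Li}. We also use Richardson's extrapolation to isolate one term of an asymptotic series.

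\subsection{Outline}
Section 3 contains estimates for the homogeneous ball. In Section 4 we construct $m$, and in Section 5 we construct solutions with even Cauchy data on $S$. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section 6, and Theorem \ref{t2} in Section 7.

\section{Estimates in the homogeneous ball}

We write $x=r\omega$ with $\omega\in S$, and we set $z=1-r$ and $L=-\Delta_S$. Let $H_\ell$ be the space of spherical harmonics of degree $\ell$. A function of $x$ has \emph{degree} $\ell$ if it belongs to $H_\ell$ for each $r$, and $u_\ell$ denotes the component of degree $\ell$ of $u$. Norms without a subscript are those of $L^2(S)$ or $L^2(B)$.

Let $P=\tau^2-\Delta$. We will solve $(P+\zeta m)u=0$ in the following two settings, which serve for diffusion and for waves respectively.
\begin{itemize}
\item[(D)] $|\arg\tau|\leq\beta$ and $|\tau|\geq\tau_0$, with $\zeta=1$ or $\zeta=\tau^2$. Here $\beta\in(0,\pi/2)$ and $r_0>1$ are given, and $\tau_0\geq1$ is large, depending only on $d,\beta,r_0$.
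\item[(W)] $\tau=-ik$ with $k\in I$, and $\zeta=\tau^2$. Here $I\subset(0,\infty)$ is a compact set such that no $k^2$, $k\in I$, is a Dirichlet eigenvalue of $-\Delta$ in $B$.
\end{itemize}
We put $\sigma_\ell=1+|\tau|+\ell$, and we write $\sigma$ when $\ell$ is fixed. Constants $C,c>0$ never depend on $\tau$, on $\ell$, or on the large parameter $\Lambda$ introduced below. Note that $c\leq|\zeta|\leq\sigma^2$.

Let $G$ be the inverse of $P$ in $B$ with the Dirichlet condition. Let $U_\ell(r)$ be the function such that $U_\ell(1)=1$ and such that, for $f\in H_\ell$, $U_\ell(r)f(\omega)$ is a smooth solution of $Pu=0$ in $\R^d$. The Poisson operator of $B$ is $Eh=\sum_\ell U_\ell h_\ell$. By Green's formula, its transpose for the bilinear pairings is
\begin{equation}\label{Et}
E^tF=-\pd_r(GF)|_S.
\end{equation}
The operators $G$, $E$ and $E^t$ preserve degrees and commute with $R$.

\begin{lem}\label{l1}
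There are $c,\gamma>0$ such that, in both settings,
\begin{equation}\label{l1a}
|U_\ell^{(i)}(1-z)|\leq C_i\sigma^ie^{-c\sigma|z|},\qquad z\in\C,\ |z|\leq1/4,\ |\arg z|\leq\gamma,\ i\geq0,
\end{equation}
and, for $F$ of degree $\ell$ and $0\leq\kappa\leq c$,
\begin{equation}\label{l1b}
\norm{e^{\kappa\sigma z}GF}\leq C\sigma^{-2}\norm{e^{\kappa\sigma z}F}.
\end{equation}
In setting \emph{(D)}, with $s(r)=(\tau^2+\ell^2r^{-2})^{1/2}$, we also have
\begin{equation}\label{l1c}
U_\ell'(r)/U_\ell(r)=s(r)+O(1),\qquad 1/2\leq r\leq r_0,
\end{equation}
and there is $A_0>0$ such that
\begin{equation}\label{l1d}
|U_\ell(r_0)|\geq1,\qquad|U_\ell(r_0)/U_0(r_0)|^{\pm1}\leq Ce^{A_0\ell}.
\end{equation}
\end{lem}

\begin{proof}
Consider first (D), and let $U=U_\ell$. The identity
\[
r^{d-1}U'(r)\overline{U(r)}=\int_0^r\Big(|U'|^2+\big(\tau^2+\ell(\ell+d-2)t^{-2}\big)|U|^2\Big)t^{d-1}dt
\]
shows that $U(r)\neq0$ and that $y=U'/U$ lies in the convex cone generated by $1$ and $\tau^2$. This cone contains $s$ and has opening at most $2\beta<\pi$. Hence, on $[1/4,r_0]$,
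\[
|y+s|\geq c(|y|+|s|),\qquad\re s\geq c\sigma,\qquad|s|+|s'|\leq C\sigma.
\]
The radial equation gives $y'=s^2-y^2+O(|y|+\sigma)$. Therefore $v=(y-s)/(y+s)$ is bounded and satisfies
\[
v'=\frac{2(sy'-ys')}{(y+s)^2}=-2sv+O(1).
\]
Integrating from $r=1/4$, we obtain $v=O(\sigma^{-1})$ on $[1/2,r_0]$. For $\tau_0$ large, this gives \eqref{l1c} and $\re y\geq c\sigma$. Since $|s-\tau|\leq C\ell$, \eqref{l1d} follows, and so does \eqref{l1a} for real $z$ and $i=0,1$.

In setting (W), the power series of the Bessel functions shows that $r^{-\ell}U_\ell(r)$ is entire in $r$ and tends to $1$ as $\ell\to\infty$, locally uniformly in $r$ and uniformly in $k\in I$. Again \eqref{l1a} holds for real $z$ and $i=0,1$.

In both settings, $(U,U'/\sigma)$ solves a linear system whose matrix is $O(\sigma)$ in the complex disc $|z|\leq1/2$. Gronwall's lemma on vertical segments gives $|U|+|U'|/\sigma\leq Ce^{-c\sigma\re z+C\sigma|\operatorname{Im}z|}$. This proves \eqref{l1a} for small $\gamma$, the higher derivatives being given by the equation.

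Finally, if $u\in H_0^1(B)$ has degree $\ell$, then $\norm{\nabla u}\geq\ell\norm u$. In setting (D) we deduce
\[
\re\big[e^{-i\arg\tau}(\norm{\nabla u}^2+\tau^2\norm u^2)\big]\geq c(\norm{\nabla u}^2+\sigma^2\norm u^2).
\]
In setting (W) the same bound holds for large $\ell$, without the factor $e^{-i\arg\tau}$. Conjugating $P$ by $e^{\kappa\sigma z}$ changes its quadratic form by at most $2\kappa\sigma\norm u\norm{\nabla u}+\kappa^2\sigma^2\norm u^2$, which proves \eqref{l1b} for small $\kappa$. The finitely many remaining degrees in (W) are covered by the compactness of $I$.
\end{proof}

We next introduce a profile which vanishes to infinite order on $S$, but only barely so, and a phase. Let $\chi\in\mathcal C^\infty(\R;[0,1])$ be equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$. For $t\geq1$ and $0<z\leq1$, set
\[
W(t)=\exp\big(-(\log t)^{3/2}\big),\qquad w(r)=\chi(z)W(1/z),\qquad\theta(r)=z^{-K},\qquad K=30.
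\]
We extend $w$ by zero to $r\geq1$. The function $W(\sigma)$ decays faster than any power of $\sigma$, and $e^{-c\sqrt\sigma}$ decays faster than any power of $W(\sigma)$.

For $l\in\mathbb Z$, let $\cW^l$ be the set of finite sums of functions $z^lc(r)(z\pd_r)^iw$ with $c\in\R[r,r^{-1}]$. We call these functions \emph{envelopes}. They are smooth, supported in $3/4\leq r\leq1$, and flat at $r=1$. We have $\cW^l\subset\cW^{l-1}$ and $\pd_r\cW^l\subset\cW^{l-1}$.

\begin{lem}\label{l2}
Let $\kappa>0$ and $a\in\cW^l$. For all $\sigma\geq1$ and $0<z\leq1/4$,
\begin{equation}\label{l2a}
|w|\leq C\sigma^{1/4}W(\sigma)e^{\kappa\sigma z},\qquad|a|\leq C\sigma^{1-l}W(\sigma)e^{\kappa\sigma z}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\sigma$ is large. The convexity of $x\mapsto x^{3/2}$ gives $W(1/z)\leq W(\sigma)(\sigma z)^n$ with $n=\frac32\sqrt{\log\sigma}$. For fixed $b\in\R$ we have $\sup_{t>0}t^{n+b}e^{-\kappa t}=((n+b)/(e\kappa))^{n+b}\leq C\sigma^{1/4}$. Hence
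\[
z^bW(1/z)\leq C\sigma^{1/4-b}W(\sigma)e^{\kappa\sigma z}.
\]
It remains to note that $|a|\leq Cz^{l-1/2}W(1/z)$.
\end{proof}

The following two estimates explain why a quadratic term can dominate a linear one.

\begin{lem}\label{l3}
\emph{(a)} The number $\mu_\ell=\int_0^1w^2U_\ell^2r^{d-1}dr$ satisfies $|\mu_\ell|\geq c\,\sigma^{-1}W(\sigma)^2$.

\emph{(b)} Let $a$ be an envelope or a product of two envelopes, let $n\in\mathbb Z\setminus\{0\}$, and let $j,M\geq0$ be integers. For $\Lambda\geq1$ and $|\ell'-\ell|\leq4$,
\[
\Big|\int_0^1e^{in\Lambda\theta}\,a\,U_\ell^{(j)}U_{\ell'}\,dr\Big|\leq C_M\Lambda^{-M}e^{-c\sqrt\sigma}.
\]
\end{lem}

\begin{proof}
(a) In setting (W), $U_\ell$ is real, so $\mu_\ell>0$. For large $\ell$, the integrand is at least $cW(\sigma)^2$ on $1/\sigma\leq z\leq2/\sigma$, and the claim follows.

In setting (D), let $s=s(1)$, so that $c\sigma\leq|s|\leq\sigma$. By \eqref{l1c},
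\[
|U_\ell^2r^{d-1}-e^{-2sz}|\leq C(z+\sigma z^2)e^{-c\sigma z}\leq C\sigma^{-1}e^{-c\sigma z/2}.
\]
Using \eqref{l2a}, and then rotating the path of integration to the ray $z=t/s$, we find
\[
\mu_\ell=\frac1s\int_0^{|s|/8}\exp\big(-2(\log s-\log t)^{3/2}\big)e^{-2t}dt+O\big(\sigma^{-3/2}W(\sigma)^2\big).
\]
Here the part $z\geq1/8$ and the arc $|z|=1/8$ contribute $O(e^{-c\sigma})$. Write $\log s=b+i\vartheta$. For $x\geq2$ we have $(x+i\vartheta)^{3/2}=x^{3/2}+\frac32i\vartheta x^{1/2}+O(x^{-1/2})$. So the modulus of the integrand is at most $CW(|s|/t)^2e^{-2t}$, and on $b^{-1}\leq t\leq b^2$ the integrand equals
\[
e^{-3i\vartheta\sqrt b}\,(1+o(1))\,W(|s|/t)^2e^{-2t},
\]
uniformly as $|s|\to\infty$. Since $W(|s|/t)\geq W(|s|)$ for $1\leq t\leq2$, the integral over $[b^{-1},b^2]$ has modulus at least $cW(|s|)^2$. The ranges $t<b^{-1}$ and $t>b^2$ contribute $O(b^{-1}W(|s|)^2)$ and $O(e^{-2b^2})$, which are both $o(W(|s|)^2)$. As $W(|s|)\geq W(\sigma)$, the claim follows for $\tau_0$ large.

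(b) We integrate by parts $M$ times, using $e^{in\Lambda\theta}=(in\Lambda\theta')^{-1}\pd_re^{in\Lambda\theta}$. There are no boundary terms. We obtain $\Lambda^{-M}$ times a finite sum of integrals of the same type, in which $U_{\ell'}$ may also be differentiated. Decreasing $\gamma$, we may assume that $K\gamma<\pi/2$. Envelopes extend from $0<z\leq1/8$ to bounded holomorphic functions on the sector $|z|\leq1/8$, $|\arg z|\leq\gamma$.

For $n>0$ we replace the segment $[0,1/8]$ by the radius $\arg z=-\gamma$ followed by the arc back to $z=1/8$. For $n<0$ we use the conjugate path. We have $|e^{in\Lambda\theta}|\leq1$ in the region swept out. By \eqref{l1a}, the integrand is bounded on the radius by $C\sigma^C\exp(-c|z|^{-1}-c\sigma|z|)$, and on the rest of the path by $C\sigma^Ce^{-c\sigma}$. Both bounds are $O(e^{-c\sqrt\sigma})$.
\end{proof}

\section{Construction of the coefficient}

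We begin with the operator $X$ defined in \eqref{X}. It is real and symmetric, it preserves each $H_\ell$, and $RX=-XR$.

\begin{lem}\label{l4}
The kernel of $X$ in $H_\ell$ is non-trivial and consists of even functions. Every odd $g\in H_\ell$ lies in the range of $X$. The solution $X^+g$ of $Xh=g$ with least norm is even, and $\norm{X^+g}\leq(1+\ell)^3\norm g$.
\end{lem}

\begin{proof}
Under the group $O(3)$ acting on $(x_1,x_2,x_3)$, the space $H_\ell$ is an orthogonal sum of copies of the spaces of spherical harmonics of degree $j\leq\ell$ in three variables. It suffices to consider one such copy. In the standard orthonormal basis $(e_n)_{|n|\leq j}$, the formulas for the raising and lowering operators give
\[
-Xe_n=t_{n+1}e_{n+2}+t_{n-1}e_{n-2},\qquad t_n=\tfrac12\sqrt{(j^2-n^2)((j+1)^2-n^2)}.
\]
So $X$ is the direct sum of two tridiagonal matrices with zero diagonal and non-zero off-diagonal entries, of sizes $j+1$ and $j$. Such a matrix is invertible if its size is even, and has a one-dimensional kernel otherwise. Thus $\dim\ker X=1$. Now $X$ maps the even subspace, of dimension $j+1$, to the odd subspace, of dimension $j$. Hence the kernel is even and this map is onto. The solution of least norm is even, because its odd part lies in the kernel.

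For the bound, consider one of the two blocks, of size $n_0\leq j+1$, and a solution of
\[
b_{i-1}h_{i-1}+b_ih_{i+1}=g_i\quad(1\leq i\leq n_0),\qquad h_0=h_{n_0+1}=0.
\]
The entries $b_1,\ldots,b_{n_0-1}$ lie in $[1,(j+1)^2]$ and form a unimodal sequence. If $n_0$ is odd, we subtract an element of the kernel to obtain $h_1=0$. In all cases, each of the sequences $(h_{2i})$ and $(h_{2i+1})$ then vanishes at one of its ends and can be computed recursively from that end. The coefficient of a given $g_i$ in a given $h_{i'}$ is bounded by a product of quotients $b_{l-1}/b_l$, or by a product of their inverses, over distinct indices $l$. By unimodality, such a product is at most $(j+1)^2$. This solution therefore satisfies $\norm h\leq(j+1)^3\norm g$.
\end{proof}

We next expand the inverse of $P$ on oscillating functions. For real $\lambda$,
\[
P_\lambda:=e^{-i\lambda\theta}Pe^{i\lambda\theta}=\lambda^2\theta'^2+\lambda P'+P,\qquad P'=-i(2\theta'\pd_r+\Delta\theta).
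\]
As a formal series in $\lambda^{-1}$, $P_\lambda$ has the two-sided inverse $\sum_{j\geq2}\lambda^{-j}Q_j$, where
\begin{equation}\label{Q}
Q_1=0,\qquad Q_2=\theta'^{-2},\qquad Q_j=-\theta'^{-2}(P'Q_{j-1}+PQ_{j-2}).
\end{equation}
Both transposition and complex conjugation of the coefficients, with $\tau^2$ treated as an indeterminate, send $P_\lambda$ to $P_{-\lambda}$. Hence $Q_j$ is symmetric and has real coefficients when $j$ is even.

Let $\cQ^l$ be the set of operators of the form $z^l$ times a polynomial in $z\pd_r$, $z^2L$, $z^2\tau^2$ with coefficients in $\C[r,r^{-1}]$. Then $\cQ^l\cQ^{l'}\subset\cQ^{l+l'}$, $P\in\cQ^{-2}$ and $P'\in\cQ^{-K-2}$. By induction,
\begin{equation}\label{Qj}
Q_j\in\cQ^{jK+2}.
\end{equation}

An \emph{amplitude} is the product of an element of $\cW^{-3K-3}$ and a real quadratic form in $\omega$. The constant $1=|\omega|^2$ is such a form. We set $Y=\omega_1^2-\omega_2^2$ and $\{D,D'\}=DD'+D'D$. The next identity is the algebraic core of the construction.

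\begin{lem}\label{l5}
There is a finite family of triples $(j,b,o)$, independent of $\tau$, where $j\in\{2,4,6\}$, $b$ is an even amplitude and $o$ is an odd amplitude, such that
\begin{equation}\label{l5a}
\sum_{(j,b,o)}(b\,Q_j\,o+o\,Q_j\,b)=8w^2X-\{r^2w^2Y,P\}.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} We first compute on the sphere. Let $Y_\pm=(\omega_1\pm\omega_2)\omega_3$ and, for a differential operator $D$, put
\[
\mathcal C(D)=Y_+DY_-+Y_-DY_+-\omega_3^2DY-YD\,\omega_3^2.
\]
The forms $Y_+$ and $\omega_3^2$ are even, while $Y_-$ and $Y$ are odd. We claim that
\begin{equation}\label{l5b}
\mathcal C(1)=0,\qquad\mathcal C(L)=2Y,\qquad\mathcal C(L^2)=8X+2\{Y,L\}.
\end{equation}
Indeed, $\mathcal C(D)u(\omega)$ is obtained by applying $D$ in the variable $\omega'$ to
\[
\big[(\omega_2\omega_3'-\omega_3\omega_2')^2-(\omega_3\omega_1'-\omega_1\omega_3')^2\big]u(\omega')
\]
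and setting $\omega'=\omega$. In normal coordinates $y$ centered at $\omega$, the bracket is $\Xi(y)+O(|y|^3)$, where $\Xi(y)=(Z_1\cdot y)^2-(Z_2\cdot y)^2$. The trace of $\Xi$ is $|Z_1|^2-|Z_2|^2=-Y$. This gives the first two identities. Moreover,
\[
\Delta_y^2(\Xi u)|_{y=0}=8\,\Xi(\pd_y)u+4(\operatorname{tr}\Xi)\Delta_yu.
\]
Hence $\mathcal C(L^2)-8X-2\{Y,L\}$ has order at most one. Being real and symmetric, it is the multiplication by a function. Since $L^2=2dL$ on quadratic forms, we have $\mathcal C(L^2)1=2d\,\mathcal C(L)1=4dY=2LY$. So this function vanishes, and \eqref{l5b} is proved.

\textbf{Step 2.} Give order one to $\pd_r$, and order two to $L$ and $\tau^2$. Let $\xi$ be the symbol of $-i\pd_r$, and let $\varsigma=\tau^2+r^{-2}L$. By \eqref{Q}, $Q_j$ has order $j-2$, and its principal symbol is the coefficient of $\lambda^{-j}$ in $((\xi+\lambda\theta')^2+\varsigma)^{-1}$. For $Q_4$ and $Q_6$ these symbols are
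\[
\theta'^{-4}(3\xi^2-\varsigma)\qquad\text{and}\qquad\theta'^{-6}(5\xi^4-10\xi^2\varsigma+\varsigma^2).
\]
Consequently
\[
Q_6=\theta'^{-6}r^{-4}L^2+A'L+A'',
\]
where $A'$ and $A''$ are real symmetric operators in $r$, polynomial in $\tau^2$. The operator $A'\in\cQ^{6K+4}$ has principal symbol $\theta'^{-6}r^{-2}(2\tau^2-10\xi^2)$.

Set $w_6=r^2\theta'^3w\in\cW^{-3K-3}$ and $w_4=r\theta'^2w\in\cW^{-2K-2}$, and define
\[
D_6=2w^2L+w_6A'w_6,\qquad D_4=w_4Q_4w_4,\qquad D_0=\tfrac12\{r^2w^2,P\}.
\]
By \eqref{l5b},
\begin{equation}\label{l5c}
\mathcal C(w_6Q_6w_6)=8w^2X+\{Y,D_6\}.
\end{equation}
The principal symbols of $D_6$, $D_4$, $D_0$ are $r^2w^2$ times
\[
2\varsigma-10\xi^2,\qquad3\xi^2-\varsigma,\qquad\xi^2+\varsigma.
\]
Therefore $V=D_6+3D_4+D_0$ has order at most one, and in particular it contains neither $L$ nor $\tau$. It is real and symmetric, so it is the multiplication by a radial function. Applying it to $1$ with $\tau=0$, we see that this function is a finite sum of products $v\tilde v$ with $v,\tilde v\in\cW^{-1}$.

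\textbf{Step 3.} The radial part of $P$ commutes with $Y$, and its angular part commutes with $r^2w^2$. Hence $\{Y,D_0\}=\{r^2w^2Y,P\}$, and \eqref{l5c} yields
\[
\mathcal C(w_6Q_6w_6)+3\{Y,w_4Q_4w_4\}-2VY=8w^2X-\{r^2w^2Y,P\}.
\]
This is \eqref{l5a} for the triples
\[
(6,w_6Y_+,w_6Y_-),\qquad(6,w_6\omega_3^2,-w_6Y),\qquad(4,w_4,3w_4Y),
\]
together with one triple $(2,\theta'v,-\theta'\tilde vY)$ for each product $v\tilde v$ in $V$.
\end{proof}

We can now define $m$. To each triple $(j,b,o)$ we assign three positive integers $n$, in such a way that no integer is used twice. Solving a Vandermonde system, we choose three real numbers $c_n$ such that
\[
2\sum_nc_nn^{-i}=\begin{cases}1&\text{if }i=j,\\0&\text{if }i\in\{2,4,6\}\setminus\{j\}.\end{cases}
\]
For these three integers and for $\Lambda\geq1$, we set $a_n=\Lambda^{j/2}(b+c_no)$. With $\check a_n=Ra_n$ we have $a_nQ_ia_n-\check a_nQ_i\check a_n=2c_n\Lambda^j(bQ_io+oQ_ib)$. Summing over all the assigned integers and using Lemma \ref{l5}, we obtain
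\begin{equation}\label{rich}
\sum_n\sum_{i=2,4,6}(n\Lambda)^{-i}\big(a_nQ_ia_n-\check a_nQ_i\check a_n\big)=8w^2X-\{r^2w^2Y,P\}.
\end{equation}
With $N$ as in Theorems \ref{t1} and \ref{t2}, we put
\begin{equation}\label{m}
m=2\epsilon\sum_na_n\cos(n\Lambda\theta),\qquad\epsilon=\Lambda^{-N-10},
\end{equation}
extended by zero outside $B$. Since envelopes are flat on $S$, the function $m$ is smooth and $\norm m_{\mathcal C^N}\leq C\Lambda^{-7}$. Multiplication by $m$ changes degrees by at most two.

The terms of the Born series are $\cF_j=(-\zeta mG)^{j-1}\zeta mE$, $j\geq1$.

\begin{prop}\label{p1}
Let $f\in H_\ell$ and $e_\ell=\Lambda^{-1}\epsilon^2|\zeta|^2\sigma^{-20}W(\sigma)^2$. Then
\begin{equation}\label{p1a}
\norm{\cF_1f}\leq C\Lambda^{-1}\sigma^{-20}\norm f,\qquad\norm{\cF_3f}\leq Ce_\ell\norm f.
\end{equation}
If $f$ is even, then also
\begin{equation}\label{p1b}
\norm{(1-R)E^t(\cF_1+\cF_2)f+16\epsilon^2\zeta^2\mu_\ell Xf}\leq Ce_\ell\norm f.
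\end{equation}
\end{prop}

\begin{proof}
Let $\norm f=1$. All degrees $\ell'$ occurring below satisfy $|\ell'-\ell|\leq6$, so $\sigma_{\ell'}$ is comparable to $\sigma=\sigma_\ell$.

\textbf{Step 1.} Fix a small $\kappa>0$. By \eqref{l2a}, $|m|\leq C\epsilon\Lambda^3\sigma^{3K+4}W(\sigma)e^{\kappa\sigma z}$. Using \eqref{l1a} once and then \eqref{l1b} repeatedly, we get
\[
\norm{e^{(3-j)\kappa\sigma z}\cF_jf}\leq C|\zeta|\big(\epsilon\Lambda^3\sigma^{3K+4}W(\sigma)\big)^j,\qquad j=1,2,3.
\]
Since $\epsilon\Lambda^9\leq\Lambda^{-1}$ and $W$ decays faster than any power, \eqref{p1a} follows.

\textbf{Step 2.} It suffices to test \eqref{p1b} against $g\in H_{\ell'}$ with $\norm g=1$ and $|\ell'-\ell|\leq4$. Put $u=Ef$ and $v=Eg$. By Lemma \ref{l3}(b) with $M=N+14$,
\[
\Big|\int_Sg\,E^t\cF_1f\Big|=\Big|\zeta\int_Bmuv\Big|\leq C|\zeta|\epsilon^2\Lambda^{-1}e^{-c\sqrt\sigma}\leq Ce_\ell.
\]
So the linear term is negligible.

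\textbf{Step 3.} We turn to $\int_Sg\,E^t\cF_2f=-\zeta^2\int_Bmv\,G(mu)$. For $D\in\cQ^l$, estimates \eqref{l1a} and \eqref{l2a} give
\begin{equation}\label{p1c}
\norm{D(a_nu)}+\norm{D(a_nv)}\leq C\Lambda^3\sigma^{3K+4-l}W(\sigma).
\end{equation}
Indeed, each factor $\sigma$ produced by $\pd_r$, $L$ or $\tau^2$ comes with a factor $z$, which raises the index of the envelope by one.

Let $\lambda=\pm n\Lambda$ and $Q^\lambda=\sum_{j=2}^8\lambda^{-j}Q_j$. By \eqref{Q},
\[
P_\lambda Q^\lambda=1+T_\lambda,\qquad T_\lambda=\lambda^{-7}(P'Q_8+PQ_7)+\lambda^{-8}PQ_8,
\]
and both coefficients of $T_\lambda$ lie in $\cQ^{7K}$. The function $e^{i\lambda\theta}Q^\lambda(a_nu)$ is smooth on $\overline B$ and vanishes on $S$. Hence
\[
G(e^{i\lambda\theta}a_nu)=e^{i\lambda\theta}Q^\lambda(a_nu)-G\big(e^{i\lambda\theta}T_\lambda(a_nu)\big).
\]
We insert this identity and \eqref{m} in $\zeta^2\int_Bmv\,G(mu)$. By \eqref{p1c} and the boundedness of $G$, the terms containing $T_\lambda$ contribute
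\[
O\big(\epsilon^2|\zeta|^2\Lambda^{-1}\sigma^{8-K}W(\sigma)^2\big)=O(e_\ell).
\]
Each remaining term carries a factor $e^{i(\pm n\pm n')\Lambda\theta}$. If $\pm n\pm n'\neq0$, we integrate over $S$ first, and Lemma \ref{l3}(b) shows that the term is $O(e_\ell)$. Otherwise $n=n'$ and the signs are opposite. Then the contributions of odd $j$ cancel between $\lambda$ and $-\lambda$, and the contribution of $j=8$ is $O(e_\ell)$ by \eqref{Qj} and \eqref{p1c}. We conclude that
\[
\int_Sg\,E^t\cF_2f=-2\epsilon^2\zeta^2\sum_n\sum_{j=2,4,6}(n\Lambda)^{-j}\int_Bv\,a_nQ_j(a_nu)+O(e_\ell).
\]

\textbf{Step 4.} Since $f$ is even, applying $R$ to $E^t\cF_jf$ amounts to replacing each $a_n$ by $\check a_n$. We subtract the two expansions and use \eqref{rich}. The term $\int_Bv\,\{r^2w^2Y,P\}u$ vanishes, because $Pu=Pv=0$ and $w$ is flat on $S$. Finally, $\int_Bv\,w^2Xu=\mu_\ell\int_Sg\,Xf$. This proves \eqref{p1b}.
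\end{proof}

\section{Solutions with even Cauchy data}

Our solutions must extend far beyond $B$, so we work with rapidly growing weights. Fix $A\geq1$ and set
\[
\varpi_\ell=e^{A\ell}\ \text{ in setting (D)},\qquad\varpi_\ell=\ell!\,e^{A\ell}\ \text{ in setting (W)},\qquad\varpi'_\ell=e^{-\ell}\varpi_\ell.
\]
For a function $u$ on $S$ or on $B$, let $\norm u_\varpi^2=\sum_\ell\varpi_\ell^2\norm{u_\ell}^2$, and define $\norm u_{\varpi'}$ in the same way. Both weights are non-decreasing and satisfy
\begin{equation}\label{wt}
\varpi_{\ell+1}\leq C|\zeta|^{-1/2}\sigma_\ell\,\varpi_\ell.
\end{equation}

Let $G_0$ be the inverse of $P$ on $L^2(\R^d)$ in setting (D), and the outgoing resolvent of $-\Delta-k^2$ in setting (W). It preserves degrees, and it maps $L^2(B)$ into $H^1$ of any given ball with a norm bounded uniformly in $\tau$.

\begin{prop}\label{p2}
For $\Lambda$ large we have $m\neq Rm$, and the following holds. For every real spherical harmonic $\eta$ with $X\eta=0$, there are functions $h$ on $S$ and $F$ on $B$ with
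\begin{equation}\label{p2a}
\norm{h-\eta}_{\varpi'}+\norm F_{\varpi'}\leq C_\eta\Lambda^{-1}(1+|\tau|)^{-10}
\end{equation}
such that the function
\begin{equation}\label{p2b}
u=Eh-G_0F
\end{equation}
satisfies $\zeta mu=F$ in $B$, and $u|_S$, $\pd_ru|_S$ are even. The pair $(h,F)$ depends continuously on $\tau$. In setting \emph{(D)} it is holomorphic in $\tau$ and real for real $\tau$.
\end{prop}

\begin{proof}
\textbf{Step 1.} The operator $\zeta mG$ is a sum of five operators, each of which shifts the degree by a fixed integer between $-2$ and $2$. By \eqref{l1b} and \eqref{wt}, its norm is at most $C\norm m_{L^\infty}\leq1/2$ for each of the norms $\norm\cdot$, $\norm\cdot_\varpi$ and $\norm\cdot_{\varpi'}$. So we can define
\[
\cF=(1+\zeta mG)^{-1}\cF_1=\cF_1+\cF_2+(1+\zeta mG)^{-1}\cF_3.
\]
For smooth $f$, the function $u=Ef-G\cF f$ satisfies $\zeta mu=\cF f$ and $u|_S=f$. By \eqref{Et}, $\pd_ru|_S=\pd_rEf|_S+E^t\cF f$. We therefore look for an even $f$ such that
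\begin{equation}\label{p2c}
(1-R)E^t\cF f=0.
\end{equation}

\textbf{Step 2.} For even $f\in H_\ell$ and odd $g\in H_\ell$, define
\[
\cR f=(1-R)E^t\cF f+16\epsilon^2\zeta^2\mu_\ell Xf,\qquad\cD g=(16\epsilon^2\zeta^2\mu_\ell)^{-1}X^+g.
\]
Then $\cR f$ is odd, $\cD g$ is even, and
\begin{equation}\label{p2d}
(1-R)E^t\cF\cD g=-g+\cR\cD g.
\end{equation}
For $j\leq3$, the function $\cF_jf$ only has components of degree at most $\ell+6$, and $\varpi_{\ell+6}\leq C\sigma_\ell^6\varpi_\ell$. By \eqref{l1a}, $E^t$ is uniformly bounded on functions supported in $r\geq3/4$. Hence Proposition \ref{p1}, Lemma \ref{l3}(a) and Lemma \ref{l4} give
\begin{align*}
\norm{\cR f}_\varpi&\leq C\Lambda^{-1}\epsilon^2|\zeta|^2\sigma_\ell^{-14}W(\sigma_\ell)^2\norm f_\varpi,\\
\norm{\cD g}&\leq C\epsilon^{-2}|\zeta|^{-2}\sigma_\ell^4W(\sigma_\ell)^{-2}\norm g.
\end{align*}
Thus $\norm{\cR\cD g}_\varpi\leq C\Lambda^{-1}\sigma_\ell^{-10}\norm g_\varpi$. Summing over $\ell$, we see that $\cR\cD$ extends to the space of odd functions with finite norm $\norm\cdot_\varpi$, as an operator of norm at most $C\Lambda^{-1}\leq1/2$.

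If $m$ were even, the left side of \eqref{p2d} would vanish and $\cR\cD$ would be the identity. So $m\neq Rm$.

\textbf{Step 3.} By Lemma \ref{l4}, $\eta$ is even. Set
\[
g=(1-\cR\cD)^{-1}\cR\eta,\qquad f=\eta+\sum_\ell\cD g_\ell.
\]
We have $\norm g_\varpi\leq C_\eta\Lambda^{-1}\epsilon^2|\zeta|^2\sigma_0^{-14}W(\sigma_0)^2$. The derivative of $(\log t)^{3/2}$ is at most $1/4$ for $t\geq10$, so $W(\sigma_0)\leq Ce^{\ell/4}W(\sigma_\ell)$. Consequently
\[
\norm{f-\eta}_{\varpi'}\leq C_\eta\Lambda^{-1}\sigma_0^{-14}\sup_\ell\big(e^{-\ell/2}\sigma_\ell^4\big)\leq C_\eta\Lambda^{-1}\sigma_0^{-10}.
\]
In particular, the series defining $f$ converges in $L^2(S)$. Keeping a factor $e^{-\ell/4}$ in this estimate shows that $f$ is smooth. Since $E^t\cF$ is continuous on $L^2(S)$ and $X\eta=0$, identity \eqref{p2d} gives
\[
(1-R)E^t\cF f=\cR\eta-g+\cR\cD g=0,
\]
which is \eqref{p2c}.

Let $F=\cF f$. By the first estimate in \eqref{p1a} and by Step 1, $\norm F_{\varpi'}\leq C_\eta\Lambda^{-1}\sigma_0^{-10}$. In $B$ we have $G_0F-GF=E(G_0F|_S)$. So $Ef-GF$ has the form \eqref{p2b} with $h=f+G_0F|_S$, and \eqref{p2a} holds. All the series above converge uniformly in $\tau$ on compact sets, and $m$ and $X^+$ are real. This gives the last assertions.
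\end{proof}

We will use the proposition as follows. On any larger ball where the series $Eh$ converges, formula \eqref{p2b} defines a solution of $(P+\zeta m)u=0$. For $r\geq1$, each component of $u-Ru$ solves a second order ordinary differential equation with zero Cauchy data at $r=1$. Hence
\begin{equation}\label{even}
(P+\zeta m)u=0,\qquad\big(P+\zeta\,(Rm)\big)(Ru)=0,\qquad u=Ru\ \text{ outside }B.
\end{equation}

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

\noindent\textbf{Proof of Theorem \ref{t1}.}

\textbf{Step 1.} We choose the parameters. Take $\vartheta\in(\pi/2,\pi)$ with $\alpha\vartheta<\pi$, and $\beta\in(\alpha\vartheta/2,\pi/2)$. We work in setting (D) with $A=A_0+2$. Put
\[
\tau=(p^\alpha+1)^{1/2},\ \zeta=1\ \text{ in case (i)},\qquad\tau=p^{\alpha/2},\ \zeta=\tau^2\ \text{ in case (ii)}.
\]
In both cases $P+\zeta m=\rho_1p^\alpha-\Delta+q_1$. Fix $p_0>0$ so large that $\tau$ lies in the interior of the region (D) for every $p$ in the sector
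\[
\Sigma=\{p_0+te^{i\varphi}:\ t\geq0,\ |\varphi|\leq\vartheta\}.
\]
This choice does not depend on $\Lambda$. By Lemma \ref{l4}, there are non-zero real $\eta_n\in H_n$ with $X\eta_n=0$, and we take $\eta_0=1$. Let $m$ be given by \eqref{m}, with $\Lambda$ large.

\textbf{Step 2.} Let $u$ be given by Proposition \ref{p2} with $\eta=\eta_n$. By \eqref{l1d} and \eqref{p2a}, the series $Eh$ converges exponentially fast on $\pd\Omega$, hence in $\Omega$. The function $v_n(p,\cdot)=u/U_n(r_0)$ satisfies \eqref{even} in $\Omega$. Its boundary value is
\[
v_n(p,r_0\omega)=\eta_n(\omega)+k_n(p,\omega),\qquad\norm{(k_n(p,\cdot))_\ell}\leq C_n\Lambda^{-1}|\tau|^{-10}e^{-\ell}.
\]
Here we used \eqref{l1d} for the term $Eh$, and the trace theorem together with $|U_n(r_0)|\geq1$ for the term $G_0F$. Thus $k_n$ is holomorphic near $\Sigma$, real for real $p$, and
\[
\norm{k_n(p,\cdot)}_{\mathcal C^s(S)}\leq C_{n,s}\Lambda^{-1}|p|^{-\alpha/2},\qquad p\in\Sigma,\ s\in\N.
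\]
For $t>0$ define
\[
\Theta_n(t,r_0\omega)=\frac1{2\pi i}\int_{\pd\Sigma}e^{pt}k_n(p,\omega)\,dp,
\]
with $\pd\Sigma$ oriented upwards. This function is real. Since $\cos\vartheta<0$ and $\alpha/2<1$,
\[
\norm{\Theta_n(t,\cdot)}_{\mathcal C^s(\pd\Omega)}\leq C_{n,s}\Lambda^{-1}e^{p_0t}t^{\alpha/2-1}.
\]
By Cauchy's formula, its Laplace transform is $k_n$ for $\re p>p_0$. We now fix $\Lambda$ so large that \eqref{t1a} holds and $\norm m_{\mathcal C^N}<\delta$.

\textbf{Step 3.} On a bounded time interval, the input \eqref{t1b} and the solutions $u^j$ depend only on the restriction of $\psi$ to that interval. So we may assume that $\psi$ has compact support. Its Laplace transform $\hat\psi$ then decays faster than any power of $|p|$ in the half-plane $\re p\geq p_0+1$. In this half-plane, $v_n$ solves a coercive Dirichlet problem with boundary values bounded in every $\mathcal C^s$. By elliptic regularity, each Sobolev norm of $v_n$ grows at most polynomially in $|p|$. Therefore
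\[
u^1(t,x)=\frac1{2\pi i}\int_{\re p=p_0+1}e^{pt}\hat\psi(p)v_n(p,x)\,dp
\]
is smooth on $\R\times\overline\Omega$ and vanishes for $t\leq0$. It solves \eqref{eq1} with coefficients $(\rho_1,q_1)$ and input $\Phi_n$. By \eqref{even}, $u^1=Ru^1$ outside $B$. So $Ru^1$ solves \eqref{eq1} with coefficients $(\rho_2,q_2)$ and the same input, that is, $u^2=Ru^1$. Hence $u^1=u^2$ outside $B$.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c1}.}
A translation and a dilation $(t,x)\mapsto(b^{2/\alpha}t,bx)$ preserve the form of \eqref{eq1} and multiply the potential by a positive constant. So we may assume that $D=B$. Let $r_0=\max_{\overline\Omega}|x|>1$. We apply Theorem \ref{t1} in the ball of radius $r_0$, with $n=0$ and with $\psi$ non-decreasing and positive for $t>0$. Let $\Phi$ be the common trace of $u^1$ and $u^2$ on $\pd\Omega$. The restrictions of $u^1$ and $u^2$ to $\Omega$ solve \eqref{eq1} with this input. They coincide near $\pd\Omega$, which gives \eqref{t1c}.

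At a point of $\pd\Omega$ where $|x|=r_0$, we have $\Phi>0$ on $(0,T]$ by \eqref{pos}. If $\alpha=1$, then \eqref{pos} and the strong maximum principle give $u^1>0$ for $0<t\leq T$. If $\alpha<1$, then
\[
\Gamma(1-\alpha)\,\pd_t^\alpha u^1(t,x)=\frac{u^1(t,x)}{t^\alpha}+\alpha\int_0^t\frac{u^1(t,x)-u^1(s,x)}{(t-s)^{1+\alpha}}\,ds.
\]
A negative minimum of $u^1$ over $[0,T]\times\{|x|\leq r_0\}$ would be attained at a point with $t>0$ and $|x|<r_0$. There we would have $\pd_t^\alpha u^1<0$ and $-\Delta u^1+q_1u^1\leq0$, contradicting the equation. So $\Phi\geq0$ on $[0,T]\times\pd\Omega$.\qed

\section{Proof of Theorem \ref{t2}}

\textbf{Step 1.} The Dirichlet spectrum of $B$ is discrete. So we can choose a real $\chi_0\in\mathcal C_0^\infty((0,\infty))$, whose support $I$ is as in setting (W), such that $u_0^\sharp=\chi_0(\sqrt{-\Delta})u_0$ satisfies $\norm{u_0^\sharp-u_0}_{H^N}<\delta/2$.

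For $f\in H_\ell$, the Funk--Hecke formula reads
\[
\int_Se^{ikx\cdot\omega}f(\omega)\,d\omega=j_\ell(k)\,Ef(x),\qquad j_\ell(k)=(2\pi)^{d/2}\,i^\ell\,k^{1-d/2}J_{\ell+d/2-1}(k).
\]
The functions $j_\ell$ do not vanish on $I$. By the power series of the Bessel functions, there is $A_1>0$ such that $|j_\ell(k)|^{-1}\leq C\,\ell!\,e^{A_1\ell}$ on $I$. Since $u_0^\sharp$ is real and radial, Fourier inversion gives
\[
u_0^\sharp(x)=\int_I\phi(k)U_0(|x|)\,dk
\]
for a real continuous function $\phi$.

We apply Proposition \ref{p2} in setting (W), with $A=A_1+2$ and $\eta=1$. By \eqref{p2a},
\[
Eh(x)=U_0(|x|)+\int_Se^{ikx\cdot\omega}g(k,\omega)\,d\omega,\qquad\sup_{k\in I}\norm{g(k,\cdot)}\leq C\Lambda^{-1}.
\]
Hence \eqref{p2b} defines a smooth function $u(k,\cdot)$ on all of $\R^d$, and it satisfies \eqref{even}. By elliptic regularity, $F=-k^2mu$ is bounded in every $H^s(\R^d)$, uniformly in $k\in I$. Moreover $\norm F_{H^N}\leq C\norm m_{\mathcal C^N}\leq C\Lambda^{-1}$.

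\textbf{Step 2.} We need two bounds for superpositions in $k$. Plancherel's theorem in $\R^d$ gives
\begin{equation}\label{sup1}
\Big\lVert\int_I\int_Se^{ikx\cdot\omega}g(k,\omega)\,d\omega\,dk\Big\rVert_{H^s(\R^d)}\leq C_s\sup_{k\in I}\norm{g(k,\cdot)}.
\end{equation}
For $F(k,\cdot)$ supported in $\overline B$ and $r\geq2$, the asymptotics of the outgoing fundamental solution give
\[
G_0F(k,r\omega)=r^{-\frac{d-1}2}e^{ikr}F^\infty(k,\omega)+O\big(r^{-\frac{d+1}2}\norm F\big),\qquad|F^\infty|\leq C\norm F,
\]
uniformly in $k\in I$. The remainder is square integrable over $r\geq2$. The integral in $k$ of the main term is estimated by Plancherel's theorem in the variable $r$. Since $G_0$ is bounded from $L^2(B)$ to $L^2(\{r<2\})$ and commutes with derivatives, we obtain
\begin{equation}\label{sup2}
\Big\lVert\int_IG_0F(k,\cdot)\,dk\Big\rVert_{H^s(\R^d)}\leq C_s\sup_{k\in I}\norm{F(k,\cdot)}_{H^s(\R^d)},\qquad s\in\N.
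\end{equation}

\textbf{Step 3.} Set $c_1=(1+m)^{-1/2}$ and $c_2=Rc_1$. These speeds are different, because $m\neq Rm$. Define
\[
u^1(t,x)=\re\int_I\phi(k)\cos(kt)\,u(k,x)\,dk,\qquad u^2=Ru^1.
\]
By \eqref{sup1} and \eqref{sup2}, $u^j\in\mathcal C^\infty(\R;H^s(\R^d))$ for every $s$. By \eqref{even}, we have $\pd_t^2u^j=c_j^2\Delta u^j$, and $u^1=u^2$ outside $B$. Clearly $\pd_tu^j|_{t=0}=0$. Since $Ru_0^\sharp=u_0^\sharp$, the initial values $u_0^j=u^j|_{t=0}$ satisfy
\[
\norm{u_0^j-u_0^\sharp}_{H^N}+\norm{c_j-1}_{\mathcal C^N}\leq C\Lambda^{-1}.
\]
Taking $\Lambda$ large completes the proof.\qed

\end{document}
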